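# Monopoly Market with Local Externality: the Pricing Transition on Homogeneous Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A monopolist sells one good to agents who are more willing to buy when their neighbours do. Nadal, Phan, Gordon and Vannimenus found that, if everyone interacts with everyone, the optimal price jumps as soon as the social influence βJ exceeds 27/8. We prove that this first order transition does not need global interactions.

We consider all networks whose agents are equivalent under symmetry. For the Thurstone (Ising) model, the price jumps on every large such network with at least three neighbours per agent, once βJ exceeds an absolute constant. On the infinite ring it never jumps. For the ground state of the McFadden (random field Ising) model the jump occurs as well, except possibly on one explicit family of ring-like networks. The transition thus exists on lattices where the demand is continuous at every coupling.

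When the number of neighbours grows, the critical influence tends to 27/8 whatever the geometry. We also prove the transition for the Pareto dominant equilibrium on the square lattice.

## 1 Introduction

Following Nadal *et al.* [1], we consider a population of agents who each decide whether to buy one unit of a good, under the influence of other agents, at a price posted by a single seller. For a fully connected population with logistic preferences, these authors exhibited a transition in the seller's strategy. If βJ > 27/8, a small increase in the mean willingness to pay can move the optimum from a high price with few buyers to a low price with many. The demand itself becomes multivalued only for βJ > 4. They left finite connectivity as an open problem.

Gordon *et al.* [2] extended the analysis to a wide class of unimodal distributions. Several products [3] and competing sellers [4] have also been studied. In all these works the externality is global. On networks there are simulations [5], and an exact pricing theory for a divisible good with quadratic utilities [6]. The demand side alone is known to be related to mean field theory when agents have many neighbours [7, 8]. We know of no earlier proof of the seller's transition at bounded connectivity, where the demand curve is in general not explicit.

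Our approach does not compute the demand. We show that under strong influence it collapses, within an arbitrarily narrow range of prices, to essentially the demand of isolated agents. Such a collapse is incompatible with a continuous optimal price.

After defining the models, we treat the demand side (Section 3) and then the monopolist's problem (Section 4, Theorems 1 and 2). Section 5 deals with the equilibrium reached by myopic agents on the square lattice (Theorem 3).

## 2 Models of discrete choice on a network

The $N$ agents are the vertices of a finite connected graph $G$. Except in Section 5, $G$ is *homogeneous*: its automorphisms act transitively on the agents. Each agent has $n$ neighbours, and each link has weight $K=J/n$. We fix a reference agent $o$.

We measure prices and couplings in units of $1/\beta$. The idiosyncratic terms $\theta_i$ are independent, with distribution function $F(z)=1/(1+e^{-z})$ and density $f=F(1-F)$. Let $p$ be the price and $h$ the mean willingness to pay, both net of the unit cost. Throughout,
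$$x=p-h,\qquad y=x-J/2 .$$
If $\nu_i$ neighbours of $i$ buy, the surplus of $i$ from buying is $\theta_i+K\nu_i-x$.

For a set $S$ of agents, let $\partial S$ be the number of links leaving $S$, let $\theta(S)=\sum_{i\in S}\theta_i$, and put
$$c_y(S)=\tfrac K2\,\partial S+y|S| .$$
Adding an agent $i$ to $S$ changes $c_y$ by $x-K\nu_i$.

### 2.1 Annealed *versus* quenched preferences

In the Thurstone (TP) model, $\theta_i$ is redrawn whenever agent $i$ revises the decision. The stationary law of the set of buyers is proportional to $e^{-c_y(S)}$. This is an Ising ferromagnet with coupling $K/4$ and field $-y/2$.

In the McFadden (McF) model the $\theta_i$ are fixed. The Nash equilibria are the local maxima of the potential $W_y(S)=\theta(S)-c_y(S)$.

### 2.2 Static *versus* dynamic equilibria

On a network the McF model generally has many equilibria, and we consider three.

- The *ground state* is the global maximum of $W_y$. It is the zero temperature state of the random field Ising model, and the equilibrium selected by a vanishing logit noise [9].
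- The *lowest* equilibrium is reached by myopic agents starting from an empty market.
- The *highest* equilibrium is reached from a full market, and is Pareto dominant.

We call the TP model and the McF ground state the two *static rules*, and the other two the *extremal rules*. Let $S_y$ be the set of buyers, and $\eta(y)=\mathbb E|S_y|/N$ the demand. Under each rule $\eta$ is continuous and non-increasing, with
$$F(-x)\le \eta\le F(J-x). \tag{1}$$
For the static rules, symmetry gives $\eta(0)=1/2$.

We use standard monotonicity properties. In the TP model, increasing functions of $S_y$ are positively correlated (the FKG inequality [10]), so $S_y$ decreases stochastically with $y$. Under the three McF rules, $S_y$ increases with each $\theta_i$ and decreases with $y$ [11]. One agent contributes at most $K$ to the surplus of another. Monotonicity therefore gives, for the McF rules:

**(M)** Forcing one agent to buy, instead of not to buy, increases the set of other buyers by no more than lowering the price by $K$ does.

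## 3 Aggregate demand

### 3.1 Fluctuations and clusters of buyers

In Sections 3.1 and 3.2 the rule is static. We first show that, after a small price increase, a large group is very unlikely to buy together.

**Lemma 1.** *Let $B$ be a set of $m$ agents, $0<t\le1$ and $\alpha>\eta(y)$. Then*
$$\mathbb P\big(|S_{y+t}\cap B|\ge\alpha m\big)\le\frac{4\,\eta(y)}{m\,t^2\,(\alpha-\eta(y))^2}.$$

*Proof.* In the TP model, $-\eta'$ is the sum of the covariances between one agent's choice and all choices. These are non-negative, so $\mathrm{Var}|S_y\cap B|\le -m\eta'(y)$. Choose $y'\in[y,y+t]$ with $-\eta'(y')\le\eta(y)/t$. Chebyshev's inequality at $y'$ and stochastic monotonicity give the bound.

For the ground state we use a known representation [12]. We have $S_y=\{i:Y_i>y\}$, where $Y$ minimises
$$\tfrac12\sum_i(Y_i-\theta_i)^2+\tfrac K2\sum_{\text{links }ij}|Y_i-Y_j| .$$
The map $\theta\mapsto Y$ is the proximal map of a convex function, hence 1-Lipschitz for the Euclidean norm.

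Let $\psi$ equal 0 below $y$, equal 1 above $y+t$, and be linear in between. Put $\Phi=\frac1m\sum_{i\in B}\psi(Y_i)$. Then
$$\frac{|S_{y+t}\cap B|}{m}\le\Phi,\qquad \mathbb E\Phi\le\eta(y),\qquad |\nabla\Phi|^2\le \frac{|S_y\cap B|}{m^2t^2}\quad\text{a.e.}$$

The logistic law satisfies Poincaré's inequality with constant 4. Indeed $F(s)(1-F(s'))=\sqrt{f(s)f(s')}\,e^{-(s'-s)/2}$, so for a Lipschitz function $\varphi$,
$$\mathrm{Var}\,\varphi(\theta_o)=\iint(\varphi'\sqrt f)(s)\,(\varphi'\sqrt f)(s')\,e^{-|s-s'|/2}\,ds\,ds'\le4\,\mathbb E\,\varphi'(\theta_o)^2 .$$
The inequality tensorises [13]. Hence $\mathrm{Var}\,\Phi\le4\eta(y)/(mt^2)$, and Chebyshev's inequality concludes. ∎

Let $C_i$ be the connected cluster of buyers containing $i$, empty if $i$ does not buy. For $y\ge0$, removing a cluster gives the Peierls bound
$$\mathbb P(C_o=S)\le w_y(S):=\begin{cases}e^{-c_y(S)}&\text{(TP)},\\ \mathbb P\big(\theta(S)\ge c_y(S)\big)&\text{(ground state)}.\end{cases} \tag{2}$$
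In particular $w_y(\{o\})\le e^{-x}$.

Given $\varepsilon>0$, call a cluster $C$ *compact* if $\partial C<\varepsilon n|C|$, and *loose* otherwise. Averaging over agents gives
$$\mathbb E\big[n-\nu_o\,;\ C_o\text{ compact}\big]=\frac1N\,\mathbb E\sum_{C\text{ compact}}\partial C\le\varepsilon n\,\eta(y). \tag{3}$$

**Lemma 2.** *Given $\varepsilon,q>0$ and $\gamma>1$, there is $\Lambda$ such that, for $n\ge3$, $J\ge \Lambda\log n$ and $y\ge0$,*
$$\mathbb P\big(C_o\text{ loose},\ |C_o|\ge2,\ \partial C_o\ge\gamma n\big)\le q\,e^{-x}.$$

*Proof.* Choose $\tau\in[1/2,1)$ and $\lambda\in(0,1)$ with $\tau(1-\lambda)\gamma\ge1$. Let $b=\mathbb E e^{\tau\theta_o}$, which is finite and at least 1. For both rules $w_y(S)\le b^{|S|}e^{-\tau c_y(S)}$. The sets concerned satisfy
$$c_y(S)\ge(1-\lambda)\gamma J/2+\lambda\varepsilon J|S|/2+2y .$$
At most $(en)^k$ connected sets of size $k$ contain $o$. The probability is therefore at most $e^{-x}\sum_{k\ge2}\big(enb\,e^{-\tau\lambda\varepsilon J/2}\big)^k$, which is below $qe^{-x}$ for $\Lambda$ large. ∎

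In a homogeneous network, every non-empty proper set has $\partial S\ge n$ (Mader [14]). Call $S$ *tight* if $\partial S=n$ and $2\le|S|\le N/2$.

A *necklace* is a cycle of cliques of $n$ agents, with $n$ even, in which each agent has one neighbour outside its clique and consecutive cliques are joined by $n/2$ links. The case $n=2$ is a ring.

**Lemma 3.** *Let $n\ge3$. Every tight set is either a clique of $n$ agents or, in a necklace, an arc of consecutive cliques. Each agent belongs to at most one tight clique.*

The appearance of these cliques is due to Tindell [15]. We prove the lemma in Appendix A.

### 3.2 Strong influence: collapse of the demand

**Proposition 1.** *Let $0<t\le1$ and $0<q<1$. The inequality*
$$\eta(y+t)\le(1+q)\,a(y+t)+q\,\eta(y)\qquad\text{for all }y\ge0 \tag{4}$$
*holds in each of the following situations.*

*(a) $n$ and $J$ exceed constants depending only on $t,q$, and $a(y)=e^{-J/2-y}$.*

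*(b) $n\ge3$, both $N$ and $J$ exceed constants depending only on $t,q,n$, and*
$$a(y)=e^{-J/2-y}+\sum_{S\ni o,\ S\text{ tight}}w_y(S).$$

*Proof.* All events refer to the price $y+t$.

*(b)* Choose $m$ with $16/(mt^2)\le q/2$. Put $\varepsilon=q/(2mn)$, and suppose $N\ge\max(m,2/\varepsilon)$. Let $B$ be a connected set of $m$ agents containing $o$. If $o$ buys, one of four events occurs.

1. All of $B$ buys. By Lemma 1 this has probability at most $q\eta(y)/2$.
2. $C_o$ is compact and some agent of $B$ does not buy. Then some $i\in B$ lies in a compact cluster and has $\nu_i<n$. By (3) this has probability at most $m\varepsilon n\,\eta(y)=q\eta(y)/2$.
3. $C_o$ is loose and $\partial C_o\le n$. Then $|C_o|\le1/\varepsilon\le N/2$, so $C_o$ is a single agent or is tight. By (2) this has probability at most $a(y+t)$.
4. $C_o$ is loose and $\partial C_o\ge n+1$. By Lemma 2 with $\gamma=1+1/n$, this has probability at most $q\,a(y+t)$ for $J$ large.

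*(a)* Take $\varepsilon=q/16$ and $\gamma=3/2$, and let $\Lambda$ be given by Lemma 2. Lemma 1, with $B$ the neighbourhood of $o$, gives
$$\mathbb P(\nu_o\ge 3n/4)\le\frac{64\,\eta(y)}{nt^2}, \tag{5}$$
and, when $\eta(y)\le1/8$,
$$\mathbb P(\nu_o\ge n/4)\le\frac{256\,\eta(y)}{nt^2}. \tag{6}$$
Both are at most $q\eta(y)/2$ for $n$ large.

Suppose first that $J\ge\Lambda\log n$. A loose cluster of size $k\ge2$ has $\partial C\ge 3n/2$ when $n$ is large. Indeed $\partial C\ge k(n-k+1)\ge2n-2$ if $k<n$, and $\partial C\ge\varepsilon n^2$ otherwise. By (2) and Lemma 2, loose clusters contribute at most $(1+q)a(y+t)$. By (3), the event that $C_o$ is compact and $\nu_o<3n/4$ contributes at most $4\varepsilon\eta(y)$. Adding (5) gives (4).

Suppose next that $J<\Lambda\log n$. Then $K\le t$ for $n$ large. There are two cases.

*Case $\eta(y)>1/8$.* We have $\frac K2\,\mathbb E\,\partial S_{y+t}\le N\log2$. For the ground state this follows from $W_{y+t}(S_{y+t})\ge0$ and $\mathbb E\max(\theta_o,0)=\log2$. In the TP model the partition function is at least 1, so the mean of $c_{y+t}$ is at most the entropy, itself at most $N\log 2$. By Markov's inequality,
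$$\mathbb P(o\text{ buys},\ \nu_o<3n/4)\le (8\log2)/J\le48\,\eta(y)/J .$$
With (5), this gives (4) for $J$ large.

*Case $\eta(y)\le1/8$.* In the TP model let $\nu'=\nu_o$. For the ground state let $\nu'$ be the number of buying neighbours when $o$ is forced to buy. In the latter case $\nu'$ is independent of $\theta_o$, and equals $\nu_o$ whenever $o$ buys. For both rules,
$$\mathbb P(o\text{ buys},\ \nu_o=k)\le e^{Kk-x-t}\,\mathbb P(\nu'=k),\qquad \mathbb E\nu'\le n\,\eta(y).$$
For the ground state, the second inequality uses (M) and $K\le t$.

By convexity, $e^{Kk}\le1+4e^{J/4}k/n$ for $0\le k\le n/4$. Since $x\ge J/2$, we obtain
$$\mathbb P(o\text{ buys},\ \nu_o\le n/4)\le a(y+t)+4e^{-J/4}\eta(y).$$
With (6), this gives (4) for $J$ large. ∎

### 3.3 Many neighbours: the mean field limit

We now allow all four rules. For the TP model, the next statement is essentially contained in [8]. Related results on McF equilibria are in [7].

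**Proposition 2.** *Take a sequence of homogeneous networks with $n\to\infty$ and $J\to J_\infty<\infty$. Suppose that $\eta$ converges to a non-increasing function $\eta_\infty$ at the continuity points of $\eta_\infty$. At these points,*
$$\eta_\infty=F(J_\infty\eta_\infty-x). \tag{7}$$

*Proof.* Fix $y$ and $t,\kappa>0$. We claim that at price $y$, with probability tending to 1,
$$\eta(y+t)-\kappa\le\nu_o/n\le\eta(y-t)+\kappa . \tag{8}$$
Agent $o$ buys when $\theta_o>x-K\nu_o$, with $\theta_o$ freshly drawn in the TP model. So (8) implies
$$F\big(J\eta(y+t)-J\kappa-x\big)-o(1)\le\eta(y)\le F\big(J\eta(y-t)+J\kappa-x\big)+o(1).$$
Letting $t,\kappa\to0$ after the limit gives (7).

In the TP model, each of the intervals $[y-t,y]$ and $[y,y+t]$ contains a price at which $-\eta'\le1/t$. There $\mathrm{Var}(\nu_o/n)\le1/(nt)$, and (8) follows by stochastic monotonicity.

For a McF rule, let $Y_i$ be the supremum of the values of $y$ at which $i$ buys. It increases with each $\theta_j$. Adding $s$ to all the $\theta_j$ adds $s$ to $Y_i$, so $Y_i$ is Lipschitz. By (M), changing one $\theta_j$ with $j\ne i$ changes $Y_i$ by at most $K$.

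Define $\Phi$ as in Lemma 1, with $B$ the neighbourhood of $o$. Let $\Phi^{(j)}$ be its value when $\theta_j$ is resampled. Then $|\Phi-\Phi^{(j)}|\le K/t+1/n$. Since $\Phi$ is increasing and $f=F(1-F)$,
$$\mathbb E|\Phi-\Phi^{(j)}|=2\,\mathbb E\,\frac{\partial\Phi}{\partial\theta_j}.$$
Moreover $\sum_j\partial\Phi/\partial\theta_j\le1/t$. The Efron–Stein inequality [13] gives
$$\mathrm{Var}\,\Phi\le\tfrac12\sum_j\mathbb E(\Phi-\Phi^{(j)})^2\le\frac{J/t+1}{nt}\to0 .$$
As $\nu_o/n\ge\Phi$ and $\mathbb E\Phi\ge\eta(y+t)$, the lower bound in (8) follows. The upper bound follows in the same way, with $\psi$ rising on $[y-t,y]$. ∎

## 4 Supply side

### 4.1 Profit maximisation

The monopolist maximises the expected profit per agent, $(x+h)\,\eta$. The optimal $x$ is non-increasing in $h$. So when two prices are optimal for the same $h$, the price drops and the sales jump up as $h$ crosses this value. We measure the transition by
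$$\Delta=\sup_h\ \big(\text{highest optimal price}-\text{lowest optimal price}\big).$$
Let $g=1/\eta$. Convexity of $g$ is the classical regularity condition of pricing theory [16, 17]. We need it in a quantitative form.

**Lemma 4.** *(i) If $g$ is strictly convex, then $\Delta=0$.*

*(ii) If $g$ lies strictly above one of its chords on an interval $I$ within the span of that chord, then $\Delta\ge|I|$.*

*(iii) Suppose that, along a sequence of markets, translates of positive multiples of $g$ converge to a finite monotone function at its continuity points. If this function is not convex, then $\liminf\Delta>0$.*

*Proof.* A price is optimal, with profit $\Pi$, exactly when the line $(x+h)/\Pi$ lies below $g$ and touches it there. This gives (i).

By (1), $1+e^{x-J}\le g\le1+e^x$. Hence every supporting line of the convex envelope of $g$ has positive slope, and is of the above form. Also, every point lies between two contact points, possibly equal, of one such line. In case (ii), $I$ contains no contact point, so two contact points of one line lie on either side of $I$.

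In case (iii), three continuity points of the limit violate convexity. Since $g$ is monotone, the violation eventually holds on an interval of fixed length to the right of the middle point. Then (ii) applies. ∎

In the mean field model (7), $x=J\eta-\log\frac{\eta}{1-\eta}$. Convexity of $g$ is equivalent to concavity of $\eta x$ as a function of $\eta$, and
$$\frac{d^2(\eta x)}{d\eta^2}=2J-\frac1{\eta(1-\eta)^2}. \tag{9}$$
The maximum of $\eta(1-\eta)^2$ is $4/27$. This recovers the threshold $27/8$ of [1].

### 4.2 Phase transition at finite connectivity

**Theorem 1.** *There are absolute constants $J_0,N_0,n_0$ and $c>0$ with the following property. Let $G$ be a homogeneous network with $n\ge3$ and $N\ge N_0$, and let $J\ge J_0$.*

*(a) In the TP model, $\Delta\ge c$.*

*(b) For the McF ground state, $\Delta\ge c$, unless $G$ is a necklace with $n<n_0$.*

*Moreover:*

*(c) If $n\ge 3$ and $G$ contains no clique of $n$ agents, then $\Delta\ge1-\delta$ under both static rules, once $J$ and $N$ exceed constants depending only on $\delta>0$.*

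*(d) On the infinite ring, the TP model has $\Delta=0$ for every $J$.*

*Proof.* **The collapse.** Suppose that (4) holds with $q=\rho^2$, where $\rho\le1/5$. Suppose also that $a$ is non-increasing, with $a(y+s)\ge e^{-rs}a(y)$ for $s\geq0$, and that $t\le1/r$. The ratios $M_j=\eta(jt)/a(jt)$ then satisfy
$$M_{j+1}\le1+\rho^2+3\rho^2M_j .$$
Thus $M_j\le1/(4\rho)$ for all large $j$. Furthermore, $M_j\le1/(4\rho)$ implies $M_{j+1}\le1+\rho$.

If $M_0>1/(4\rho)$, let $j$ be the last index with $M_j>1/(4\rho)$. Put $y_*=(j+2)t$ and $\hat g(s)=a(y_*)\,g(y_*+s)$. Then
$$\hat g(-2t)\le4\rho,\qquad \hat g(s)\ge\frac{a(y_*)}{(1+\rho)\,a(y_*+\lfloor s/t\rfloor t)}\quad(s\ge0). \tag{10}$$
At $s\in[0,1]$, the chord of $\hat g$ over $[-2t,1]$ is therefore at most
$$4\rho+(s+2t)\,\hat g(1). \tag{11}$$

**Case 1: $a(y)=e^{-J/2-y}$.** Here $r=1$, and $M_0=e^{J/2}/2$ is large. By (10), $\hat g(s)\ge e^{s-t}/(1+\rho)$ for $s\ge0$. By (1), $\hat g(1)\le e+e^{-J/2}$.

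We have $e^s>es$ on $[0,1)$. So $\hat g$ exceeds (11) on $[0,1-\delta]$ if $t$ and $\rho$ are small and $J$ is large, in terms of $\delta$ only. Lemma 4 gives $\Delta\ge1-\delta$.

By Proposition 1(a), this applies to all networks with $n\ge n_0(\delta)$. By Proposition 1(b) and Lemma 3, it also applies to each of the finitely many smaller degrees when there is no tight set. This proves (c). We now put $n_0=n_0(1/2)$. It remains to treat each fixed $n<n_0$ in the presence of tight sets, with constants that may depend on $n$.

**Case 2: the only tight set containing $o$ is a clique $Q$.** Now $a(y)=e^{-x}+w_y(Q)$. We may take $r=n$; for the ground state this follows from $F(-z-s)\ge e^{-s}F(-z)$. Also $a(0)\to0$ as $J\to\infty$, so $M_0$ is large.

For $S$ disjoint from $Q$ we have $c_y(S\cup Q)\le c_y(S)+c_y(Q)$. The ground state therefore meets $Q$ whenever $W_y(Q)>0$, so $w_y(Q)\le n\eta$. In the TP model the same inequality and FKG give, for $y\ge0$,
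$$\eta\ge w_y(Q)\,\mathbb P(S_y\cap Q=\emptyset)\ge2^{-n}w_y(Q).$$
In both cases $a\le(2+2^n)\eta$, and hence $\hat g(1)\le(2+2^n)e^n$.

By (10), $\hat g\ge5/6$ on $[0,1]$. For $t$ and $\rho$ small, this exceeds (11) on an interval whose length depends only on $n$. Lemma 4 applies.

**Case 3: necklaces.** By Lemma 3 no other case remains, so (b) is proved. Appendix B treats necklaces in the TP model, which completes (a).

**The ring.** Let $u=\sinh(y/2)$ and $R=(u^2+e^{-K})^{1/2}$. The transfer matrix solution of the Ising chain is $\eta=\frac12(1-u/R)$. Hence $g=1+e^{K+\ell}$, with $\ell=2\log(R+u)$. Differentiating,
$$\ell'=\frac{\cosh(y/2)}R,\qquad \ell''=-\frac{u\,(1-e^{-K})}{2R^3}.$$
So $\ell''+\ell'^2\ge1/(2R^2)>0$, and $g$ is strictly convex. This proves (d). ∎

The jump is not a finite size effect. The $M_j$ approach their limiting range geometrically, so $y_*$ is bounded in terms of $J$. The margins in the comparison of (10) with (11) do not depend on $N$. Every limit of the demand as $N\to\infty$ therefore has a non-convex reciprocal.

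Two examples show that the transition needs no discontinuity of the demand. On the infinite ladder the TP demand is analytic, by the Perron–Frobenius theorem. On the infinite square lattice the ground state demand is continuous at every coupling, by the theorem of Aizenman and Wehr [18]. In both cases the optimal price jumps, by an amount that is at least $1-\delta$ for large $J$.

### 4.3 The critical influence at large connectivity

**Theorem 2.** *For each $\delta>0$ there are $n_1$ and $c>0$ such that, on every homogeneous network with $n\ge n_1$:*

*(a) $\Delta\ge c$ for all $J\ge27/8+\delta$ under the static rules, and for $27/8+\delta\le J\le1/\delta$ under the extremal rules;*

*(b) $\Delta=0$ for all $J\le27/8-\delta$ in the TP model.*

*Furthermore:*

*(c) Fix $J\le4$ and any of the four rules. If $n\to\infty$ and $h$ converges, every limit of optimal prices is optimal in the mean field model. In particular, for $J\le27/8$, any jumps in a bounded range of $h$ tend to zero.*

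*Proof.* (a) For the static rules, Case 1 above covers all $J$ beyond an absolute constant. So under every rule we may assume that $J$ is bounded.

Suppose that $\Delta\to0$ along a sequence with $n\to\infty$. By Helly's theorem, we may assume that $J\to J_\infty>27/8$ and that $\eta\to\eta_\infty$ at continuity points. By Lemma 4(iii), $1/\eta_\infty$ is convex, hence continuous. By Proposition 2, (7) then holds everywhere. By (1), $\eta_\infty$ takes all values in $(0,1)$. Convexity forces (9) to be non-positive on $(0,1)$, which contradicts $J_\infty>27/8$.

(b) This is proved in Appendix C.

(c) For $J\le4$, equation (7) has a unique solution, which is continuous in $x$. By Proposition 2 and monotonicity, $\eta$ converges to it uniformly. By (1), the optimal prices stay bounded when $h$ does, so their limits are optimal for the limiting demand. For $J\le27/8$ the limiting profit is strictly concave in $\eta$ by (9), and its maximiser is unique. ∎

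## 5 Dynamic features

The highest equilibrium is the one on which the monopolist counts in [1, 2]. Myopic agents reach it when the price is raised from a saturated market. Theorem 2 covers it at large connectivity. We now treat it with only four neighbours.

Take an $L\times L$ square of the square lattice, with free boundaries and weight $K=J/4$ on each link. Inequality (1) and Lemma 4 remain valid.

**Theorem 3.** *There are $J_0$ and $c>0$ such that the highest equilibrium gives $\Delta\ge c$ for all $J\ge J_0$ and $L\ge L_0(J)$.*

*Proof.* Put $x=20K/7+s$. Appendix D shows that for each fixed $s$, as $K\to\infty$ with $Le^{-K/7}\to\infty$,
$$e^{20K/7}\,\eta\ \longrightarrow\ \varphi(s)=e^{-s}+\tfrac1{16}\,e^{-8s}. \tag{12}$$
At the point where $e^{-7s}=2$, the triple $(\varphi,\varphi',\varphi'')$ is proportional to $(9,-16,72)$. Since $2\cdot16^2<9\cdot72$, we have $2\varphi'^2<\varphi\varphi''$, that is, $(1/\varphi)''<0$. Lemma 4(iii) concludes. ∎

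The first term of (12) comes from isolated buyers. The second comes from rectangles of buyers, each held together by four enthusiasts at its corners.

## 6 Conclusion

The monopolist's first order transition is a property of local interactions as well as global ones. In the TP model it occurs on every large homogeneous network with three or more neighbours per agent, but not on the infinite ring. It occurs for the McF ground state on the same networks, with the possible exception of necklaces of bounded degree. The value $27/8$ is the limit of the threshold at large connectivity, for every geometry.

Some questions are not settled here. We have not decided the McF model on the ring or on the other necklaces of small degree. At fixed connectivity, we have treated the extremal rules only for the highest equilibrium on the square lattice. Below $27/8$ we exclude jumps entirely in the TP model, but for the McF rules we show only that they vanish in the limit, for bounded $h$. The constants in Theorem 1 have not been optimised, and all our results assume logistic preferences.

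## Appendix A: Tight sets

We prove Lemma 3, assuming that a tight set exists.

*Smallest tight sets are disjoint.* Suppose that two distinct tight sets $Q,Q'$ of smallest size meet. The sets $Q\cap Q'$, $Q\cup Q'$, $Q\setminus Q'$ and $Q'\setminus Q$ are non-empty and proper. The usual cut inequalities give
$$\partial(Q\cap Q')+\partial(Q\cup Q')\le2n,\qquad\partial(Q\setminus Q')+\partial(Q'\setminus Q)\le2n .$$
By Mader's theorem all four terms equal $n$. By minimality, $Q\cap Q'$ and $Q\setminus Q'$ are single agents. Then $|Q|=2$ and $\partial Q\ge2n-2>n$, a contradiction.

*They are cliques.* The smallest tight sets therefore form a partition preserved by all automorphisms. Every agent has the same number $d$ of neighbours outside its part $Q$. We have $d|Q|=n$ and $|Q|\ge n-d+1$, with $1\le d<n$. This forces $d=1$, so $Q$ is a clique of $n$ agents.

*No tight set splits a clique.* Otherwise, let $T$ be that set or its complement, chosen so that $k=|T\cap Q|$ satisfies $1\le k\le n/2$. Then
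$$\partial(T\setminus Q)\le n-k(n-k)+k<n ,$$
so $T\subset Q$. Thus $T$ is tight and smaller than $Q$, which is impossible.

*Larger tight sets occur only in necklaces.* Contract the cliques. Each pair formed by a clique and a link leaving it corresponds to one agent, so automorphisms act transitively on these pairs. Adjacent cliques are thus joined by a constant number $\mu$ of links. The resulting simple graph $G'$ is vertex-transitive and edge-transitive, of degree $n'=n/\mu$.

A tight set of $G$ made of several cliques gives a tight set of $G'$. In that case $G'$ has at least four vertices, so $n'\ge2$. If $n'\ge3$, the first two steps give an invariant partition of $G'$ with links both inside and between its parts. This contradicts edge-transitivity. So $G'$ is a cycle, $G$ is a necklace, and its tight sets are arcs. ∎

## Appendix B: Necklaces in the TP model

Fix an even $n\ge4$. There are $k$ arcs of $k$ cliques containing $o$. So (4) holds with $a(y)=e^{-J/2}A(y)$, where
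$$A(y)=e^{-y}+\sum_{k\ge1}k\,e^{-kny}=e^{-y}+\frac1{4\sinh^2(ny/2)} .$$

*The function $1/A$ is not convex on $(0,\infty)$.* For $n=4$, its values at $y=\frac j4\log3$, for $j=1,2,3$, are the reciprocals of
$$3^{-1/4}+\tfrac34,\qquad3^{-1/2}+\tfrac9{64},\qquad3^{-3/4}+\tfrac{27}{676}.$$
They lie in $(0.66,0.67)$, $(1.39,1.40)$ and $(2.08,2.09)$ respectively, so the middle value exceeds the mean of the other two.

For $n\ge6$, note that $1/A\to0$ as $y\to0$ and that $1/A(1)\le e$. Convexity would give $A(2/n)\ge n/(2e)$. But $A(2/n)<e^{-2/n}+0.19<n/(2e)$.

Fix three points at which $1/A$ violates convexity, and let $y_0$ be half the smallest of them. On $[y_0,\infty)$, the decay rate $r$ of $a$ is bounded by a constant depending only on $n$. By (1), so is $a/\eta$. Run the iteration of Section 4.2 starting from $y_0$, with $t$ and $\rho$ small.

If $M_0>1/(4\rho)$, the argument of Case 2 applies.

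Otherwise $\eta\le(1+\rho)e^{rt}a$ on $[y_0+t,\infty)$. In particular, $\eta\to0$ there as $J\to\infty$. Conversely, if $S$ is $\{o\}$ or an arc containing $o$,
$$\mathbb P(C_o=S)=e^{-c_y(S)}\,\mathbb P(\text{no buyer in or adjacent to }S)\ge e^{-c_y(S)}\big(1-(|S|+n)\eta\big).$$
Sum this over the arcs up to a large fixed size. At the three chosen points, $e^{-J/2}g$ is then arbitrarily close to $1/A$, provided that $t,\rho$ are small and $J,N$ are large. Monotonicity of $g$ and Lemma 4(ii) bound $\Delta$ below by a constant depending only on $n$. ∎

## Appendix C: No jump below 27/8 in the TP model

It suffices to take a sequence with $n\to\infty$ and $J\to J_\infty<27/8$, and to show that eventually
$$Z:=2\eta'^2-\eta\eta''>0\quad\text{for all }y .$$
Indeed $g''=Z/\eta^3$. By FKG, $-\eta'\ge\eta(1-\eta)>0$.

*The range $y\le0$.* The magnetisation of a ferromagnet is concave in a non-negative field [19]. Thus $\eta''\le0$ and $Z>0$.

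*Small positive $y$.* By the Lee–Yang theorem [20], the partition function, as a polynomial in $z=e^{-y}$, has all its $N$ zeros $e^{i\phi_k}$ on the unit circle. Hence
$$\eta=\frac1N\sum_k\frac z{z-e^{i\phi_k}}=\frac12-\frac1N\sum_{k}\sum_{\xi\in\phi_k+2\pi\mathbb Z}\frac y{y^2+\xi^2}. \tag{13}$$
For $y\ge0$ it follows that
$$\eta''(y)=\frac1N\sum_{k,\xi}\frac{2y(3\xi^2-y^2)}{(y^2+\xi^2)^3}\le\frac yN\sum_{k,\xi}\frac6{\xi^4}=y\,\eta'''(0).$$

Let $s_i=\pm1$ be the spins, and let $\chi=\sum_j\langle s_os_j\rangle$ at $y=0$. Aizenman's tree bound [21] states that, in zero field, the fourth cumulant of $s_i,s_j,s_k,s_l$ is at most
$$2\sum_v\langle s_vs_i\rangle\langle s_vs_j\rangle\langle s_vs_k\rangle\langle s_vs_l\rangle$$
in absolute value. So $\eta'''(0)\le\chi^4/8$. Fisher's bound [22] of $\langle s_os_j\rangle$ by a sum over paths, with weight $\tanh(K/4)$ per link, gives $\chi\le1/(1-J/4)$. Thus $\eta'''(0)$ is bounded along the sequence.

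For $0\le y\le1$ we have $F(-3)\le\eta\le1/2$, and therefore
$$Z/\eta\ge F(-3)/2-y\,\eta'''(0).$$
This is positive on some fixed interval $[0,y_1]$.

*The range $y\ge y_1$.* By (13), $\eta$ is analytic in the disc $|z|<1$, with $|\eta|\le|z|/(1-|z|)$. By Proposition 2 it converges on $(0,1)$ to the mean field demand. By Vitali's theorem, the analytic functions $Z/z^2$ converge uniformly on $[0,e^{-y_1}]$. Their limit is positive for $z>0$ by (9), and equals $e^{-J_\infty}$ at $z=0$. So eventually $Z>0$ in this range too. ∎

## Appendix D: The square lattice

We prove (12). The stabilising role of corners is familiar from polluted bootstrap percolation [23]. The link between bootstrap percolation and hysteresis in the random field Ising model was pointed out in [24].

Put
$$v=e^{2K-x}\asymp e^{-6K/7},\qquad u=e^{x-3K}\asymp e^{-K/7}.$$
Then $v^4/u^4=e^{-20K/7-8s}$. For $K$ large, the probability that $\theta_i$ allows agent $i$ to buy with at most 3, 2 or 1 buying neighbours is at most $1/(1+u)$, $v$ or $v^2$ respectively.

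*Upper bound.* Let $o$ be any agent. It is an isolated buyer with probability at most $e^{-x}$.

Otherwise, draw the agents as unit squares and fill the holes of the cluster of $o$. Its boundary is then a simple polygon, of length $\ell$ say, with $k\ge4$ convex corners and $2k-4$ sides. A square of the cluster carrying $j$ unit edges of the polygon has at most $4-j$ buying neighbours. It carries two convex corners if $j=3$, at most one if $j=2$, and none if $j=1$. By independence, a given polygon has probability at most
$$\big(v(1+u)^2\big)^k\,(1+u)^{-\ell}.$$

There are $ab$ rectangles of size $a\times b$ containing $o$. The case $k=4$ thus contributes at most
$$(1+o(1))\,v^4\sum_{a,b\geq1}ab\,(1+u)^{-2a-2b}=(1+o(1))\,\frac{v^4}{16u^4}.$$

A general polygon is determined by its first crossing of a horizontal ray from $o$ (at most $\ell$ choices), its $2k-4$ turns, and the $2k-4$ successive distances travelled before each turn. Summing over these data bounds the contribution of $k$ by $(Cv)^ku^{-(2k-3)}$, with $C$ an absolute constant. Since $v/u^2\to0$, all $k\ge5$ together contribute
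$$O(v^5u^{-7})=O(e^{-23K/7}),$$
which is negligible.

*Lower bound.* Fix $R$, and let $o$ be at distance more than $R/u$ from the border. This holds for a fraction of the agents tending to 1.

Consider the rectangles containing $o$ with sides $a,b\in[2,R/u]$. Call one *stable* if each of its agents is willing to buy when exactly that rectangle buys. A stable rectangle is contained in the highest equilibrium. Its probability is
$$F(2K-x)^4\,(1+u)^{-2(a-2)-2(b-2)}\,F(4K-x)^{(a-2)(b-2)}=(1-o(1))\,v^4(1+u)^{-2a-2b}.$$

Two distinct rectangles have at least six distinct corners. The expected number of stable pairs is thus $O(v^6u^{-8})=O(e^{-4K})$.

Agent $o$ also buys whenever $\theta_o>x$, which has probability $(1-o(1))e^{-x}$. This event and a stable rectangle occur together with probability $O(e^{-x}v^3u^{-4})=o(e^{-x})$.

Bonferroni's inequality, followed by $R\to\infty$, gives the matching lower bound in (12). ∎
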